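\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{shuffle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^{1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the algebraic differential formulas]{A short proof of the
algebraic differential formulas of Hirose and Sato}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose and Sato showed that the operator on words which models the differentiation
of iterated integrals is compatible with the shuffle product, the stuffle product and
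M\"{o}bius transformations. We give short inductive proofs of their three formulas,
over an arbitrary field and with all boundary terms. The proofs rest on one
observation: the operator with starting point $x$ commutes with taking the residue of
the first letter at $x$, even when $x=\infty$.
\end{abstract}
\maketitle

\section{Introduction}

The multiple zeta values
\[
\zeta(k_{1},\ldots,k_{d})=\sum_{0<m_{1}<\cdots<m_{d}}m_{1}^{-k_{1}}\cdots m_{d}^{-k_{d}}
\qquad(k_{i}\in\Z_{\geq1},\ k_{d}\geq2)
\]
are, up to sign, iterated integrals of $dt/t$ and $dt/(t-1)$. Following Hoffman
\cite{Hoffman}, one encodes them by words in the free algebra
$\A_{\{0,1\}}=\Z\langle e_{0},e_{1}\rangle$. A third form $dt/(t-z)$ turns these
numbers into functions, which can be differentiated. Let
$\A_{\{0,1,z\}}=\Z\langle e_{0},e_{1},e_{z}\rangle$, and let a superscript $0$
indicate the span of the monomials that neither begin with $e_{0}$ nor end with
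$e_{1}$. For $z\in\mathbb{C}\setminus[0,1]$, the formula
\[
L(e_{a_{1}}\cdots e_{a_{n}})=\int_{0<t_{1}<\cdots<t_{n}<1}
\frac{dt_{1}}{t_{1}-a_{1}}\cdots\frac{dt_{n}}{t_{n}-a_{n}}
\]
defines a linear map on $\A_{\{0,1,z\}}^{0}$. By \cite{HIST}, the derivative of
$L(w)$ is $\sum_{c\in\{0,1\}}L(\partial_{z,c}w)/(z-c)$, where
\begin{equation}
\partial_{z,c}(e_{a_{1}}\cdots e_{a_{n}})=\sum_{i=1}^{n}
\bigl(\delta_{\{a_{i},a_{i+1}\},\{z,c\}}-\delta_{\{a_{i-1},a_{i}\},\{z,c\}}\bigr)
e_{a_{1}}\cdots\widehat{e_{a_{i}}}\cdots e_{a_{n}}\label{eq:dzc}
\end{equation}
and $(a_{0},a_{n+1})=(0,1)$. The map $L$ is multiplicative for the shuffle product
$\shuffle$ and the stuffle product $*$, and it is invariant under a duality map
$\tau_{z}$ (all three are defined below). Hirose and Sato discovered that the
derivatives of these three relations already hold at the level of words.

\begin{thm*}[Hirose--Sato \cite{HS}]
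Let $c$ be $0$ or $1$. Then
\begin{align*}
\partial_{z,c}(u\shuffle v) & =(\partial_{z,c}u)\shuffle v+u\shuffle(\partial_{z,c}v)
 &  & (u,v\in\A_{\{0,1,z\}}^{0}),\\
\partial_{z,c}(u*v) & =u*(\partial_{z,c}v)
 &  & (u\in\A_{\{0,1\}}^{0},\ v\in\A_{\{0,1,z\}}^{0}),\\
\partial_{z,c}\tau_{z}(u) & =\tau_{z}(\partial_{z,c}u)
 &  & (u\in\A_{\{0,1,z\}}^{0}).
\end{align*}
\end{thm*}

They used this theorem in \cite{Confluence} to derive the regularized double shuffle
and duality relations from the confluence relations. It is a special case of three
formulas \cite[Theorems 3, 8 and 9]{HS} for operators $\partial^{s,t}$, in which the
letters and the endpoints $s,t$ are taken from any field and the words are
unrestricted. The original proofs expand each expression completely and then match
the terms. For the stuffle product this involves a signed sum over lattice paths with
a marked vertex, divided into ten classes. For M\"{o}bius transformations it involves
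a second weighted graph, and the paths through $\infty$ are treated separately.

The aim of this paper is to prove the same three general formulas without any such
expansion. Our device is to move the starting point $s$, which we allow to be
$\infty$. Let $\ell_{x}$ be the operator that replaces the first letter $e_{a}$ of a
word by the residue of $dt/(t-a)$ at $x$. A short computation
(Lemma \ref{lem:key}) gives
\[
\ell_{x}\,\partial^{x,t}=\partial^{x,t}\,\ell_{x}\qquad(x\in\PP).
\]
In the shuffle and M\"{o}bius formulas, the difference of the two sides turns out not
to depend on $s$. To compute its residue at $x$ we may therefore take $s=x$, and then
the residue vanishes by induction. In the stuffle formula, all words of the
difference begin with the same letter, so only the residue at $\infty$ has to be
computed. No result from the literature is used in the proofs.

Let us describe what is due to earlier work. The definitions and the statements of
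the theorems come from \cite{HS}. So do Proposition \ref{prop:stuffle} (i), the use
of the factorizations of $a'b-ab$ and $\gamma(x)-\gamma(y)$, and the specialization
in the last section. Lemma \ref{lem:key} is a transposed form of a familiar
normalization, by which a special derivation of a free Lie algebra is made to kill
the generator attached to the base point (see \cite{Goncharov}). It is also a close
relative of the infinitesimal braid relations of \cite[Lemma 9]{Hirose}; see
\cite{Furusho} for the connection between $\partial_{z,c}$ and $\mathcal{M}_{0,5}$.
Hirose \cite[Section 5]{Hirose} proves a different identity by an induction of the
same type as ours, comparing constant terms and images under deletion operators.
Seki \cite[Section A.3]{Seki} has given another proof of the shuffle formula for
three letters. We have not compared it with ours, and we claim no priority for this
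formula, which is the easiest of the three. For the general stuffle and M\"{o}bius
formulas we know of no earlier proof besides the one in \cite{HS}.

Section \ref{sec:settings} contains the notation and the lemma. Sections
\ref{sec:shuffle}, \ref{sec:stuffle} and \ref{sec:mobius} treat the shuffle product,
the stuffle product and M\"{o}bius transformations, and are independent of each
other. The theorem above is deduced in Section \ref{sec:application}.

\section{\label{sec:settings}Basic settings and a commutation lemma}

Fix a field $F$ and a homomorphism $F^{\times}\to\Z$, $x\mapsto[x]$, and put $[0]=0$.
We have $[-x]=[x]$ because $2[-1]=0$. On $\PP=F\sqcup\{\infty\}$ we use the symmetric
symbol
\[
\pr{x}{y}=\begin{cases}
[x-y] & x,y\in F,\\
0 & x=\infty\text{ or }y=\infty.
\end{cases}
\]
Let $\A=\Z\langle e_{a}\mid a\in F\rangle$ be the free non-commutative algebra, and
put $e_{\infty}=0$. For $s\in\PP$ and $t\in F$, define a linear operator on $\A$ by
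\[
\partial^{s,t}(e_{a_{1}}\cdots e_{a_{n}})=\sum_{i=1}^{n}
\bigl(\pr{a_{i}}{a_{i+1}}-\pr{a_{i-1}}{a_{i}}\bigr)
e_{a_{1}}\cdots\widehat{e_{a_{i}}}\cdots e_{a_{n}}\qquad((a_{0},a_{n+1})=(s,t)).
\]
For $s\neq\infty$ this is the operator of \cite{HS}. Separating the term $i=1$, we
get
\begin{equation}
\partial^{s,t}(e_{a}w)=e_{a}\,\partial^{a,t}w+\bigl(\pr{a}{a'}-\pr{s}{a}\bigr)w
\label{eq:rec}
\end{equation}
for a monomial $w$ with first letter $e_{a'}$, where $a'=t$ if $w=1$.

For $x\in\PP$, define a linear operator $\ell_{x}$ by
\[
\ell_{x}(1)=0,\qquad\ell_{x}(e_{a}w)=(\delta_{x,a}-\delta_{x,\infty})\,w.
\]
The second formula also holds for $a=\infty$, and $\sum_{x\in\PP}\ell_{x}=0$. (Such
sums are finite on each element of $\A$.) The operator
$H_{s}=\sum_{x\in\PP}\pr{s}{x}\ell_{x}$ sends $e_{a}w$ to $\pr{s}{a}w$, so that
\begin{equation}
\partial^{s,t}=\partial^{\infty,t}-H_{s}.\label{eq:move}
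\end{equation}

\begin{lem}
\label{lem:key}For $x\in\PP$ and $t\in F$, the operators $\ell_{x}$ and
$\partial^{x,t}$ commute.
\end{lem}

\begin{proof}
Both operators kill $1$. Apply $\ell_{x}$ to \eqref{eq:rec} with $s=x$. If $x\in F$,
the last term contributes nothing, since $\ell_{x}w=0$ unless $a'=x$. What remains is
$\delta_{x,a}\partial^{x,t}w=\partial^{x,t}\ell_{x}(e_{a}w)$. If $x=\infty$, we obtain
$-\partial^{a,t}w-H_{a}w$, which equals
$-\partial^{\infty,t}w=\partial^{\infty,t}\ell_{\infty}(e_{a}w)$ by \eqref{eq:move}.
\end{proof}

We shall also use two evident facts. First, $\partial^{t,t}$ lowers the degree by one
and kills every letter, so $\partial^{t,t}w$ never has a constant term. Second,
\begin{equation}
w=\sum_{x\in F}e_{x}\,\ell_{x}w\qquad\text{if $w\in\A$ has no constant term.}
\label{eq:expand}
\end{equation}
In the formulas below, concatenation and operators take precedence over $\shuffle$
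and $*$.

\section{\label{sec:shuffle}The formula for the shuffle product}

\begin{defn}
The shuffle product is the bilinear product on $\A$ with unit $1$ such that
\[
e_{a}u\shuffle e_{b}v=e_{a}(u\shuffle e_{b}v)+e_{b}(e_{a}u\shuffle v).
\]
\end{defn}

This recursion says that every $\ell_{x}$ is a derivation for $\shuffle$. Hence so is
every $H_{s}$.

\begin{thm}
\label{thm:shuffle}For $s\in\PP$, $t\in F$ and $u,v\in\A$,
\[
\partial^{s,t}(u\shuffle v)=\partial^{s,t}u\shuffle v+u\shuffle\partial^{s,t}v.
\]
\end{thm}

\begin{proof}
Let $E(u,v)$ be the left side minus the right side. By \eqref{eq:move}, it does not
depend on $s$. Taking $s=t$, we see that it has no constant term. Taking $s=x$, we get
\[
\ell_{x}E(u,v)=E(\ell_{x}u,v)+E(u,\ell_{x}v)
\]
from Lemma \ref{lem:key}. Thus $E(u,v)=0$ by \eqref{eq:expand} and induction on
$\deg u+\deg v$.
\end{proof}

\section{\label{sec:stuffle}The formula for the stuffle product}

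\subsection{The generalized stuffle product}

\begin{defn}
The stuffle product is the bilinear product on $\A$ with unit $1$ such that, for
$u=e_{a}u'$ and $v=e_{b}v'$ with $a,b\in F$,
\begin{equation}
u*v=e_{ab}W,\qquad\text{where}\quad W=u'*v+u*v'-e_{0}(u'*v').\label{eq:W}
\end{equation}
\end{defn}

The definition is symmetric, so $*$ is commutative. We say that a monomial $e_{a}w$
has \emph{head} $a$, and that the monomial $1$ has head $1$. If monomials $u$ and $v$
have heads $a$ and $b$, then all monomials in $u*v$ have head $ab$.

\begin{prop}
\label{prop:stuffle}\
\begin{enumerate}
\item[\textup{(i)}] For $u,v\in\A$, we have $e_{0}u*v=e_{0}(u*v)$.
\item[\textup{(ii)}] In the notation of \eqref{eq:W},
$(e_{a}-e_{0})u'*(e_{b}-e_{0})v'=(e_{ab}-e_{0})W$. Consequently,
$\ker\ell_{\infty}$ is closed under $*$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) This is clear for $v=1$. For $v=e_{b}v'$ we have
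$e_{0}u*v=e_{0}(u*v+e_{0}u*v'-e_{0}(u*v'))$, and the last two terms cancel by
induction on $\deg v$.

(ii) By (i) and commutativity, $(u-e_{0}u')*(v-e_{0}v')=u*v-e_{0}W$, which is the
stated identity. An element $n+\sum_{a}e_{a}w_{a}$ with $n\in\Z$ is killed by
$\ell_{\infty}$ exactly when $\sum_{a}w_{a}=0$. Hence $\ker\ell_{\infty}$ is spanned
by $1$ and the elements $(e_{a}-e_{0})w$, and the last assertion follows.
\end{proof}

\subsection{The differential formula}

Put $\partial=\partial^{0,1}$, and let $\theta$ be the linear operator that
multiplies each monomial with head $a$ by $[a]$.

\begin{thm}
\label{thm:stuffle}For $u,v\in\A$,
\[
\partial(u*v)=\partial u*v+u*\partial v+\ell_{0}u*\theta v+\theta u*\ell_{0}v.
\]
\end{thm}

For monomials $u=e_{a}u'$ and $v=e_{b}v'$, the last two terms are
$\delta_{a,0}[b](u'*v)+\delta_{b,0}[a](u*v')$, as in \cite[Theorem 8]{HS}. They vanish
if neither $u$ nor $v$ begins with $e_{0}$.

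\begin{proof}
Let $E(u,v)$ be the left side minus the right side. It is bilinear and symmetric, and
$E(1,v)=0$. Let $u$ and $v$ be monomials with heads $a$ and $b$.

By \eqref{eq:rec} we have $\partial(e_{0}w)=e_{0}\partial w+\theta w$. Together with
Proposition \ref{prop:stuffle} (i), this gives
\[
E(e_{0}u,v)=e_{0}\bigl(\partial(u*v)-\partial u*v-u*\partial v\bigr)
-\bigl([a]+[b]-[ab]\bigr)(u*v).
\]
Now $[a]+[b]-[ab]=\delta_{a,0}[b]+\delta_{b,0}[a]$, while
$\delta_{a,0}u=e_{0}\ell_{0}u$ and $\delta_{b,0}v=e_{0}\ell_{0}v$. Therefore
\begin{equation}
E(e_{0}u,v)=e_{0}E(u,v).\label{eq:e0}
\end{equation}

We prove $E(u,v)=0$ by induction on $\deg u+\deg v$. By \eqref{eq:e0} and symmetry,
we may assume that $u=e_{a}u'$ and $v=e_{b}v'$ with $ab\neq0$. Since $\ell_{\infty}$
is injective on $e_{ab}\A$, it is enough to show that $E(u,v)$ lies both in
$e_{ab}\A$ and in $\ker\ell_{\infty}$.

\smallskip
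\emph{$E(u,v)$ lies in $e_{ab}\A$.} Let $a'$ be the head of $u'$. Modulo $e_{ab}\A$,
formula \eqref{eq:rec} gives
\[
\partial\bigl(e_{ab}(u'*v)\bigr)\equiv\bigl([a'b-ab]-[ab]\bigr)(u'*v)
\equiv\bigl([a'-a]-[a]\bigr)(u'*v)\equiv\partial u*v.
\]
In the middle congruence, the two coefficients are equal if $a'\neq a$, and
$u'*v\equiv0$ if $a'=a$. By symmetry, $\partial(e_{ab}(u*v'))\equiv u*\partial v$.
Finally, $\partial(e_{ab}e_{0}w)\equiv([ab]-[ab])e_{0}w=0$ for all $w$. Hence
$\partial(u*v)\equiv\partial u*v+u*\partial v$ by \eqref{eq:W}. As
$\ell_{0}u=\ell_{0}v=0$, this says that $E(u,v)\equiv0$.

\smallskip
\emph{$E(u,v)$ lies in $\ker\ell_{\infty}$.} Put $U=u-e_{0}u'$ and $V=v-e_{0}v'$,
which belong to $\ker\ell_{\infty}$. By \eqref{eq:e0} and the induction hypothesis,
$E(u,v)=E(U,V)$. We move the starting point to $\infty$, that is, we write
$\partial=D-H_{0}$ with $D=\partial^{\infty,1}$. We have $H_{0}U=[a]u'$,
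$\ell_{0}U=-u'$ and $\theta U=[a]u$, and likewise for $V$. Also
$H_{0}(U*V)=[ab]W$ by Proposition \ref{prop:stuffle} (ii). Thus
\begin{align*}
E(U,V)={} & D(U*V)-DU*V-U*DV\\
 & -[ab]W+[a](u'*V+u*v')+[b](U*v'+u'*v).
\end{align*}
Both parentheses in the second line equal $W$, so that line is zero. The first line
belongs to $\ker\ell_{\infty}$, because this kernel is stable under $D$ by Lemma
\ref{lem:key} and closed under $*$ by Proposition \ref{prop:stuffle} (ii).
\end{proof}

\section{\label{sec:mobius}The formula for M\"{o}bius transformations}

Let $\gamma=\left(\begin{smallmatrix}a & b\\ c & d\end{smallmatrix}\right)
\in\mathrm{GL}_{2}(F)$ act on $\PP$ by $\gamma(x)=(ax+b)/(cx+d)$. The substitution
\[
\gamma^{*}(e_{p})=e_{\gamma(p)}-e_{\gamma(\infty)}
\]
defines a ring automorphism of $\A$ with inverse $(\gamma^{-1})^{*}$. Since
$\ell_{\gamma(x)}\gamma^{*}(e_{p}w)=(\delta_{x,p}-\delta_{x,\infty})\gamma^{*}w$, we
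have
\begin{equation}
\ell_{\gamma(x)}\gamma^{*}=\gamma^{*}\ell_{x}\qquad(x\in\PP).\label{eq:res}
\end{equation}
Represent $x\in F$ by the column vector $\tilde{x}=(x,1)^{T}$, and $\infty$ by
$\tilde{\infty}=(1,0)^{T}$. For $x\in\PP$, define $j(x)\in F^{\times}$ and
$\varepsilon_{\gamma}(x)\in\Z$ by
\[
\gamma\tilde{x}=j(x)\,\widetilde{\gamma(x)},\qquad
\varepsilon_{\gamma}(x)=[\det\gamma]-2[j(x)].
\]
If $x$ and $\gamma(x)$ are finite, then $j(x)=cx+d$. Hence \cite[Theorem 9]{HS} is
the case $s,\gamma(s)\neq\infty$ of the next theorem. For $t\in F$, let $r_{t}$ be the
linear operator with $r_{t}(1)=0$ and $r_{t}(we_{p})=\delta_{t,p}w$.

\begin{thm}
\label{thm:mobius}For $s\in\PP$ and $t\in F$ with $\gamma(t)\neq\infty$,
\[
\partial^{\gamma(s),\gamma(t)}\gamma^{*}=\gamma^{*}\bigl(\partial^{s,t}
+\varepsilon_{\gamma}(s)\ell_{s}-\varepsilon_{\gamma}(t)r_{t}\bigr).
\]
\end{thm}

\begin{proof}
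We have $\pr{s}{x}=[\det(\tilde{s},\tilde{x})]$ for all $s,x\in\PP$. It follows that
\[
\pr{\gamma(s)}{\gamma(x)}=\pr{s}{x}+[\det\gamma]-[j(s)]-[j(x)]
-\delta_{s,x}\,\varepsilon_{\gamma}(s).
\]
Indeed, for $x\neq s$ this is the multiplicativity of the determinant, and for $x=s$
both sides are zero. Multiply by \eqref{eq:res} and sum over $x\in\PP$. Since
$\sum_{x}\ell_{x}=0$, we obtain
\[
H_{\gamma(s)}\gamma^{*}=\gamma^{*}\Bigl(H_{s}-\varepsilon_{\gamma}(s)\ell_{s}
-\sum_{x\in\PP}[j(x)]\,\ell_{x}\Bigr).
\]
The last sum does not involve $s$. By \eqref{eq:move}, the difference $E$ of the two
sides of the theorem is therefore independent of $s$.

Taking $s=t$, we see that $E$ kills every letter, because $\partial^{t,t}$,
$\partial^{\gamma(t),\gamma(t)}$ and $\ell_{t}-r_{t}$ do. As $E$ lowers the degree by
one, $Ew$ never has a constant term. Taking $s=x$, we get
\[
\ell_{\gamma(x)}E=E\,\ell_{x}\qquad(x\in\PP)
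\]
from Lemma \ref{lem:key}, \eqref{eq:res} and the obvious relation
$\ell_{x}r_{t}=r_{t}\ell_{x}$. Since $\gamma$ permutes $\PP$, we conclude that $Ew=0$
by \eqref{eq:expand} and induction on $\deg w$.
\end{proof}

\section{\label{sec:application}Specialization to $\PP\setminus\{0,1,\infty,z\}$}

Let $F=\mathbb{Q}(z)$, so that $\A_{\{0,1,z\}}\subset\A$. This submodule is stable
under $\shuffle$, and under the stuffle product with elements of $\A_{\{0,1\}}$. The
duality map $\tau_{z}$ is its anti-automorphism given by
\[
e_{0}\mapsto e_{z}-e_{1},\qquad e_{1}\mapsto e_{z}-e_{0},\qquad e_{z}\mapsto e_{z}.
\]
The following is \cite[Theorem 10]{HS} in operator form. It contains the theorem of
the introduction, because $\ell_{0}$ and $r_{1}$ vanish on $\A_{\{0,1,z\}}^{0}$.

\begin{thm}
Let $c\in\{0,1\}$ and $u,v\in\A_{\{0,1,z\}}$. Then
\begin{enumerate}
\item $\partial_{z,c}(u\shuffle v)=\partial_{z,c}u\shuffle v+u\shuffle\partial_{z,c}v$;
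\item $\partial_{z,c}(u*v)=u*\partial_{z,c}v+\delta_{c,0}\,(\ell_{0}u*e_{z}\ell_{z}v)$,
provided that $u\in\A_{\{0,1\}}$;
\item $\tau_{z}^{-1}\partial_{z,c}\tau_{z}(u)=\partial_{z,c}u
+(\delta_{c,1}-\delta_{c,0})(\ell_{0}u+r_{1}u)$.
\end{enumerate}
\end{thm}

\begin{proof}
Take for $[f]$ the order of vanishing of $f\in F^{\times}$ at $z=c$. Then
$\pr{x}{y}=\delta_{\{x,y\},\{z,c\}}$ for $x,y\in\{0,1,z\}$, so $\partial^{0,1}$
restricts to the operator \eqref{eq:dzc} on $\A_{\{0,1,z\}}$. Thus Theorem
\ref{thm:shuffle} gives (1). Theorem \ref{thm:stuffle} gives (2), since
$\partial u=\theta u=0$ for $u\in\A_{\{0,1\}}$ and
$\theta v=\delta_{c,0}\,e_{z}\ell_{z}v$.

For (3), let $\varphi$ be the anti-automorphism of $\A$ that changes the sign of every
letter. Reversing a word and exchanging the endpoints changes the sign of each
coefficient in the definition of $\partial^{s,t}$, and the loss of a letter accounts
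for a second sign. Hence $\partial^{0,1}\varphi=\varphi\,\partial^{1,0}$. The matrix
$\gamma=\left(\begin{smallmatrix}z & -z\\ 1 & -z\end{smallmatrix}\right)$ exchanges
$0$ with $1$ and $z$ with $\infty$, so $\tau_{z}$ is the restriction of
$\varphi\gamma^{*}$. By Theorem \ref{thm:mobius},
\[
(\varphi\gamma^{*})^{-1}\partial^{0,1}\varphi\gamma^{*}
=(\gamma^{*})^{-1}\partial^{1,0}\gamma^{*}
=\partial^{0,1}+\varepsilon_{\gamma}(0)\ell_{0}-\varepsilon_{\gamma}(1)r_{1}.
\]
Since $\det\gamma=z(1-z)$, we have
$\varepsilon_{\gamma}(0)=-\varepsilon_{\gamma}(1)=[1-z]-[z]=\delta_{c,1}-\delta_{c,0}$,
and (3) follows.
\end{proof}

\end{document}
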